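\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newcommand{\CC}{\mathbb{C}}\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}\newcommand{\V}{\mathcal{V}}\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathsf{W}}\newcommand{\J}{\mathsf{J}}\newcommand{\pp}{\mathsf{p}}
\newcommand{\ket}[1]{\lvert #1\rangle}

\begin{document}

\title{Closed formulae for the singular vectors of the $\mathrm W_N$ algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a closed formula for the singular vector attached to each factor of the Kac determinant of the $\mathrm W_N$ algebra, for all $N$ and all central charges. It is written directly in the generators, as a sum over the standard tableaux of a rectangle, and its one-row Virasoro case has the form found by Benoit and Saint-Aubin. We evaluate the image of this vector in every Fock space in terms of skew Jack functions, and we compute its logarithmic norm. In particular, we obtain the vacuum singular vector of every $\mathrm W_N$ minimal model, solving a problem left open by Ridout, Siu and Wood.
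\end{abstract}

\maketitle

\section{Introduction}

The $\mathrm W_N$ algebras are vertex operator algebras generated by fields of conformal weights $2,\dots,N$ \cite{FL}, the case $N=2$ being the Virasoro algebra. Much of their representation theory is governed by singular vectors, which give the relations of the minimal models and the differential equations for their correlators. The Kac determinant \cite{Wa89} says where to look: there is a hyperplane of highest weights for each root of $\mathfrak{sl}(N)$ and each pair of positive integers $(r,s)$, and it carries a singular vector of grade $rs$. The determinant does not say what this vector is.

For the Virasoro algebra, Benoit and Saint-Aubin found a closed formula when $r=1$ \cite{BSA}. The remaining vectors have been reached by fusion \cite{BDIZ}, by complex powers of $L_{-1}$ \cite{Ke} and, more recently, by explicit expressions of Watts \cite{Wa24}. For $\mathrm W_3$, there are formulae for one-parameter families \cite{BW} and a version of the method of complex powers \cite{Ba}. We know of no closed formula in the generators for general $N$, $r$ and $s$.

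Another tradition uses free fields. Virasoro singular vectors in Fock spaces are rectangular Jack functions \cite{MY}, and certain $\mathrm W_N$ singular vectors project onto more general Jack functions \cite{AMOS}. Ridout, Siu and Wood evaluated the latter vectors completely \cite{RSW}. Their construction imposes an integrality condition for every simple root that is screened, so it misses most of the hyperplane of a non-simple root. As they point out, it misses the vector that matters most for classifying modules, namely the singular vector in the vacuum module of a minimal model. Singular vectors have also been identified with special members of the orthogonal bases of the AGT correspondence \cite{AFLT,FLi,Oh}, without being expanded in the generators.

The purpose of this paper is to write down the singular vector on every hyperplane of the Kac determinant. Our main result expresses it as a finite sum of products of modes of the quantum Miura transform, each with a fully factorised coefficient. The formula is polynomial in the highest weight and never vanishes. The idea is that a product of $r$ degenerate fields satisfies an equation of order $N$ in a single Dunkl operator. This equation can be solved one box at a time in the Jack basis, and the singular vector appears as a residue of the solution. The same solution yields the free field images of the singular vector and the $\mathrm W_N$ analogue of Zamolodchikov's norm formula \cite{Za,Ya}.

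Several ingredients have antecedents. Products of degenerate fields were related to the Calogero--Sutherland hamiltonian in \cite{Ca,EPSS}. The operator that we use is a finite-variable relative of the Lax operator of \cite{NS}, which was diagonalised in \cite{MM} and combined with Miura modes in \cite{CDO}. Tableau weights like ours occur in Negu\c t's shuffle formulae \cite{Ne}. The coefficients of our solution are the basis vectors of \cite{AFLT,FLi} that have one non-empty partition, and the factorisation of their norms is familiar from there. Finally, our screening computation follows \cite{RSW}, with exponents of the opposite sign, and its basic step is a form of an integral used by Warnaar \cite{War}.

This paper is organised as follows. Sections~\ref{sec:W} and~\ref{sec:sym} review the $\mathrm W_N$ algebras and Jack functions. The main formula is derived in Section~\ref{sec:Verma}; see \eqref{eq:Xi} and Theorem~\ref{thm:main}. In Section~\ref{sec:Fock}, we evaluate its image in Fock spaces and specialise to the minimal models (Theorems~\ref{thm:Fock} and~\ref{thm:vac}). Section~\ref{sec:det} treats determinants and norms, and Section~\ref{sec:ex} gives examples.

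\section{The $\mathrm W_N$ algebras and their highest-weight modules}\label{sec:W}

Fix $N\ge2$ and $\alpha_+\in\CC^\times$, and set
\[
\alpha_-=-1/\alpha_+,\qquad \alpha_0=\alpha_++\alpha_-,\qquad \beta=\alpha_+^2=1/t .
\]
We use $N$ free bosons $J^k(w)=\sum_nJ^k_nw^{-n-1}$, with $[J^k_m,J^l_n]=m\delta_{kl}\delta_{m+n,0}$, and put $a^k=J^k-J^{k+1}$. Let $\epsilon^1,\dots,\epsilon^N$ be the standard basis of $\CC^N$ and let $\varrho_k=\frac{N+1}2-k$. For $\mu\in\CC^N$, the Fock space $\F_\mu$ has a highest-weight vector $\ket\mu$ on which $J^k_0$ acts as $\mu_k+\alpha_0\varrho_k$. The vacuum thus corresponds to $\mu=-\alpha_0\varrho$.

The coefficients of the Miura transform $R=(\alpha_0\partial+J^1)\cdots(\alpha_0\partial+J^N)$ freely generate a vertex algebra $\W=\W_N\otimes\mathsf H$. Here $\mathsf H$ is generated by $J^1+\dots+J^N$, and $\W_N$ is the universal $\mathrm W_N$ algebra, of central charge $(N-1)\bigl(1-N(N+1)\alpha_0^2\bigr)$. The latter consists of the elements of $\W$ that involve only the $a^k$. Keeping the factor $\mathsf H$ simplifies the formulae and costs nothing, because a singular vector for $\W$ is a singular vector for $\W_N$ tensored with a highest-weight vector for $\mathsf H$.

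We choose generators adapted to the cylinder. With $\vartheta=w\partial_w$ and $\J^k(w)=wJ^k(w)-\alpha_0\varrho_k$, define
\begin{equation}\label{eq:miura}
\bigl(\alpha_0\vartheta+\J^1(w)\bigr)\cdots\bigl(\alpha_0\vartheta+\J^N(w)\bigr)=\sum_{k=0}^NU^k(w)(\alpha_0\vartheta)^{N-k},\qquad U^k(w)=\sum_{n\in\ZZ}U^k_nw^{-n}.
\end{equation}
The $U^k$ are polynomial in $\alpha_0$, which defines them for $\alpha_0=0$ as well. The operator \eqref{eq:miura} is $w^{(N+1)/2}Rw^{(N-1)/2}$, so the $U^k_n$ differ from the usual Miura modes by a unitriangular change of basis. For $n\ne0$, we collect them into the polynomial
\[
U_n(\xi)=\sum_{k=1}^N\xi^{N-k}U^k_n .
\]

The Verma module $\V_\mu$ is generated by a vector $\ket\mu$ that is annihilated by the $U^k_n$ with $n>0$ and on which $U^k_0$ acts as the elementary symmetric polynomial $e_k(\mu)$. It is therefore unchanged when the $\mu_k$ are permuted. We need the following standard facts \cite{FL,Ar}.
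\begin{enumerate}
\item The ordered monomials in the $U^k_{-n}$, $n>0$, give a basis of $\V_\mu$. In this basis, all modes act by matrices that are polynomial in $\alpha_0$ and $\mu$.
\item Filter $\V_\mu$ by giving $U^k_{-n}$ degree $k$. The associated graded space is the polynomial ring in the $U^k_{-n}$, on which these modes act by multiplication. We call the image of a vector in this ring its \emph{symbol}.
\item If $\alpha_+a^k_0$ acts on $\F_\mu$ as an integer, then the screening operator
\[
\mathcal S_k=\operatorname{Res}_w\,\mathsf e^{\alpha_+(\epsilon^k-\epsilon^{k+1})}w^{\alpha_+a^k_0}\exp\Bigl(\alpha_+\sum_{n\ge1}\frac{a^k_{-n}}nw^n\Bigr)\exp\Bigl(-\alpha_+\sum_{n\ge1}\frac{a^k_n}nw^{-n}\Bigr)
\]
is a $\W$-module homomorphism from $\F_\mu$ to $\F_{\mu+\alpha_+(\epsilon^k-\epsilon^{k+1})}$.
\end{enumerate}

There is also a homomorphism $\pi_\mu\colon\V_\mu\to\F_\mu$ preserving $\ket\mu$, and this does depend on the order of the $\mu_k$. The part of $U^k_{-n}$ of highest degree in $\mu$ is $\sum_l(\partial e_k/\partial\mu_l)J^l_{-n}$, and the Jacobian of the $e_k$ is the Vandermonde determinant. Let $P(d)$ be the dimension of the grade $d$ subspace of $\V_\mu$. As $U^k_{-r}$ occurs $\sum_{s\ge1}P(d-rs)$ times in the ordered monomials of grade $d$, the determinant of $\pi_\mu$ in this grade has leading term
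\begin{equation}\label{eq:lead}
\pm\prod_{i>j}(\mu_i-\mu_j)^{\sum_{r,s\ge1}P(d-rs)} .
\end{equation}
In particular, $\pi_\mu$ is an isomorphism for generic $\mu$.

\section{The ring of symmetric functions}\label{sec:sym}

We follow \cite[Ch.~VI]{Mac} and take $t$ as the Jack parameter. A box $x=(p,q)$ of a partition $\lambda$ lies in row $p$ and column $q$, and has arm length $A(x)$ and leg length $L(x)$. Put
\[
\gamma(x)=p\alpha_++q\alpha_-,\qquad b_\lambda(x)=\frac{A(x)+\beta(L(x)+1)}{A(x)+1+\beta L(x)},\qquad h_\lambda=\prod_{x\in\lambda}\bigl(A(x)+1+\beta L(x)\bigr).
\]
The Jack functions $P_\lambda$ are orthogonal for the inner product in which the power sum $\pp_n$ has squared norm $nt$. The dual basis is $Q_\lambda=b_\lambda P_\lambda$, where $b_\lambda=\prod_xb_\lambda(x)$. These functions are regular for $t\notin\QQ_{\le0}$. We use four of their properties.
\begin{enumerate}
\item The skew Cauchy identity is
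\begin{equation}\label{eq:cauchy}
\exp\Bigl(\beta\sum_{n\ge1}\frac{\pp_n(y)\pp_n(z)}n\Bigr)P_\nu(z)=\sum_{\lambda\supseteq\nu}Q_{\lambda/\nu}(y)P_\lambda(z).
\end{equation}
\item The Pieri rule reads $\pp_1P_\nu=\sum_x\psi_{\nu,x}P_{\nu+x}$, summed over the boxes that can be added to $\nu$. Here
\begin{equation}\label{eq:pieri}
\psi_{\nu,x}=\prod_{x'}\frac{b_{\nu+x}(x')}{b_\nu(x')},
\end{equation}
with $x'$ running over the boxes of $\nu$ in the column of $x$. For a standard tableau $T$, we write $x_m$ for the box containing $m$ and $\psi_T$ for the product of the Pieri coefficients met on adding $x_1,x_2,\dots$ in turn. Summing over the tableaux of shape $\lambda$ gives $\sum_T\psi_T=|\lambda|!/h_\lambda$.
\item The coefficients of $h_\lambda Q_\lambda$ in the power sums are Laurent polynomials in $\beta$ \cite{KS}.
\item Let $\beta\in\ZZ_{>0}$ and $G(w)=\prod_{p\ne p'}(1-w_p/w_{p'})^\beta$, in $r$ variables. Then, the constant term of $G(w)P_\lambda(w)Q_\nu(w^{-1})$ is $\delta_{\lambda\nu}b_\lambda^{(r)}$ times that of $G$, where
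\[
b_\lambda^{(r)}=\prod_{(p,q)\in\lambda}\frac{\beta(r-p+1)+q-1}{\beta(r-p)+q}.
\]
Moreover, $(w_1\cdots w_r)^\sigma P_\nu=P_{\nu+[\sigma^r]}$. With \eqref{eq:cauchy}, this gives, for $\sigma\in\ZZ_{\ge0}$,
\begin{equation}\label{eq:CT}
\frac{\operatorname{CT}_w\Bigl[G(w)\,(w_1\cdots w_r)^\sigma P_\nu(w)\prod_{p,p'}(1-z_p/w_{p'})^{-\beta}\Bigr]}{\operatorname{CT}_w G(w)}=b^{(r)}_{\nu+[\sigma^r]}\,(z_1\cdots z_r)^\sigma P_\nu(z).
\end{equation}
\end{enumerate}

We also need polynomials in $z_1,\dots,z_r$ that are only symmetric in $z_2,\dots,z_r$. Let $K_{pp'}$ exchange $z_p$ and $z_{p'}$, and let $D_p=\partial_{z_p}+\beta\sum_{p'\ne p}(z_p-z_{p'})^{-1}(1-K_{pp'})$ be the Dunkl operators. Define
\[
\E=z_1D_1,\qquad \Sigma=1+\sum_{p>1}K_{1p}.
\]
The commutation relation $[D_1,z_1]=1+\beta\sum_{p>1}K_{1p}$ may be written as
\begin{equation}\label{eq:comm}
\E z_1=z_1(\E+1-\beta+\beta\Sigma).
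\end{equation}
In the following lemma, all partitions have at most $r$ rows.

\begin{lem}
Let $\beta\notin\QQ$. There is a decomposition $z_1P_\nu=\sum_xv_{\nu,x}$, over the boxes $x=(p,q)$ that can be added to $\nu$, such that
\begin{equation}\label{eq:v}
\begin{gathered}
\E v_{\nu,x}=\bigl(q+\beta(r-p)\bigr)v_{\nu,x},\qquad \Sigma v_{\nu,x}=\psi_{\nu,x}P_{\nu+x},\\
z_1v_{\nu,x}=-\alpha_+\psi_{\nu,x}\sum_{x'}\frac{v_{\nu+x,x'}}{\gamma(x')-\gamma(x)-\alpha_0}.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Consider the commuting Cherednik operators $C_p=z_pD_p+\beta\sum_{p'<p}K_{p'p}$, so that $C_1=\E$. They are simultaneously diagonalisable on $\CC[z_1,\dots,z_r]$, and each joint eigenvalue is a permutation of $\bigl(\lambda_p+\beta(r-p)\bigr)_p$ for a unique partition $\lambda$ \cite{KS}. The sum $B_\lambda$ of the eigenspaces belonging to $\lambda$ is stable under permutations of the variables, and its invariants are the multiples of $P_\lambda$.

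Let $\kappa$ be the cyclic permutation taking $z_p$ to $z_{p+1}$ and put $\tau=z_1\kappa$. Then, $C_1\tau=\tau(C_r+1)$ and $C_{p+1}\tau=\tau C_p$. Thus, $\tau$ adds $1$ to one entry of a joint eigenvalue and makes this entry the eigenvalue of $\E$. Since $z_1B_\nu=\tau B_\nu$, we conclude that $z_1B_\nu$ lies in the sum, over addable boxes $x=(p,q)$, of the subspaces of $B_{\nu+x}$ on which $\E=q+\beta(r-p)$.

This defines the $v_{\nu,x}$. They are symmetric in $z_2,\dots,z_r$, because $\E$ commutes with permutations of these variables. Hence, $\Sigma v_{\nu,x}$ is a multiple of $P_{\nu+x}$, and $\Sigma(z_1P_\nu)=\pp_1P_\nu$ identifies the multiple. Next, \eqref{eq:comm} gives
\[
\bigl(\E-q-\beta(r-p)-1+\beta\bigr)z_1v_{\nu,x}=\beta\psi_{\nu,x}\,z_1P_{\nu+x}.
\]
Both $z_1v_{\nu,x}$ and $z_1P_{\nu+x}$ lie in $z_1B_{\nu+x}$. On the component labelled by $x'$, the operator on the left is the scalar $-\alpha_+\bigl(\gamma(x')-\gamma(x)-\alpha_0\bigr)$, which we show below is non-zero. Dividing by it completes the proof.
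\end{proof}

If $x'=(p',q')$ is added immediately after $x=(p,q)$, then either $p'\le p$ and $q'>q$, or $p'>p$ and $q'\le q$. The coefficients in $\gamma(x')-\gamma(x)-\alpha_0=(p'-p-1)\alpha_++(q'-q-1)\alpha_-$ therefore have weakly opposite signs and are not both zero. It follows that this quantity is non-zero whenever $t\notin\QQ_{\le0}$.

\section{Explicit evaluation of singular vectors in Verma modules}\label{sec:Verma}

In this section, $\alpha_+$ and $\mu$ are generic until stated otherwise. Fix $r\ge1$ and consider the following symmetric series in $z_1,\dots,z_r$, with coefficients in $\F_\mu$:
\begin{equation}\label{eq:Psi}
\Psi=\exp\Bigl(-\alpha_+\sum_{n\ge1}\frac{J^1_{-n}\pp_n(z)}n\Bigr)\ket\mu .
\end{equation}
Up to a scalar prefactor, it is a product of $r$ degenerate fields applied to the highest-weight vector of weight $\eta=\mu+r\alpha_+\epsilon^1$. Our aim is to rewrite it in terms of the $U^k_{-n}$.

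Let $\bar U^k(w)$ be defined as in \eqref{eq:miura}, but with the first factor omitted. Then, $\bar U^0=1$, $\bar U^N=0$ and $U^k=\bar U^k+\J^1\bar U^{k-1}+\alpha_0\vartheta(\bar U^{k-1})$. As $\Psi$ does not involve $J^2,\dots,J^N$, the series $f_k(w)=\bar U^k(w)\Psi$ has no negative powers of $w$, and $f_k(0)=e_k(\mu_2,\dots,\mu_N)\Psi$. Write $J_<(w)=\sum_{n\ge1}J^1_{-n}w^n$. Using $J^1_n\Psi=-\alpha_+\pp_n(z)\Psi$ for $n>0$, we find that
\begin{equation}\label{eq:UPsi}
U^k(w)\Psi=f_k(w)+\bigl(\mu_1+J_<(w)+\alpha_0\vartheta\bigr)f_{k-1}(w)-\alpha_+\sum_{p=1}^r\sum_{n\ge1}\frac{z_p^n}{w^n}f_{k-1}(w).
\end{equation}
The last term splits into negative, zero and positive powers of $w$ by means of the identity
\[
\sum_{n\ge1}\frac{z^n}{w^n}f(w)=\sum_{n\ge1}\frac{z^n}{w^n}f(z)+\bigl(f(z)-f(0)\bigr)+\Bigl(w\frac{f(w)-f(z)}{w-z}-f(w)+f(0)\Bigr),
\]
which is immediate for monomials $f$.

Put $\phi_k=f_k(z_1)$, so that $f_k(z_p)=K_{1p}\phi_k$. The non-positive powers of $w$ in \eqref{eq:UPsi} give
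\begin{equation}\label{eq:ward}
U^k_n\Psi=\delta_{n,0}\,e_k(\eta)\Psi-\alpha_+\Sigma\bigl(z_1^n\phi_{k-1}\bigr),\qquad n\ge0.
\end{equation}
We evaluate the positive powers at $w=z_1$. The term with $p=1$ then contributes a derivative, and we get
\begin{multline*}
\Bigl(e_k(\eta)+\sum_{n\ge1}z_1^nU^k_{-n}\Bigr)\Psi=\phi_k+\eta_1\phi_{k-1}+J_<(z_1)\phi_{k-1}\\
+(\alpha_0-\alpha_+)(\vartheta f_{k-1})(z_1)-\alpha_+\sum_{p>1}\frac{z_1(1-K_{1p})}{z_1-z_p}\phi_{k-1}.
\end{multline*}
Now $z_1\partial_{z_1}\phi_{k-1}=(\vartheta f_{k-1})(z_1)-\alpha_+J_<(z_1)\phi_{k-1}$, while $\alpha_0-\alpha_+=\alpha_-$ and $-\alpha_+=\alpha_-\beta$. The last three terms therefore combine into $\alpha_-\E\phi_{k-1}$. With $Y=-\eta_1-\alpha_-\E$ and $\phi_0=\Psi$, induction on $k$ gives
\begin{equation}\label{eq:phi}
\phi_k=Y^k\Psi+\sum_{l=1}^kY^{k-l}\Bigl(e_l(\eta)+\sum_{n\ge1}z_1^nU^l_{-n}\Bigr)\Psi .
\end{equation}
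Since $\phi_N=0$, we arrive at the equation on which everything else rests:
\begin{equation}\label{eq:dunkl}
\prod_{k=1}^N(Y+\eta_k)\,\Psi+\sum_{n\ge1}U_{-n}(Y)\,z_1^n\Psi=0 .
\end{equation}

Equations \eqref{eq:ward}--\eqref{eq:dunkl} no longer refer to the bosons. As $\pi_\mu$ is an isomorphism, we may read them in $\V_\mu$. But $\V_\mu$ does not depend on the order of the $\mu_k$. So for \emph{each} $j\in\{1,\dots,N\}$, there is a symmetric series $\Psi=\sum_\lambda\Psi_\lambda P_\lambda(z)$, with $\Psi_\lambda\in\V_\mu$ and $\Psi_\emptyset=\ket\mu$, that satisfies these three equations with
\begin{equation}\label{eq:Y}
\eta=\mu+r\alpha_+\epsilon^j,\qquad Y=-\eta_j-\alpha_-\E .
\end{equation}
We fix $j$ from now on and write
\[
g_k(x)=\mu_k-\mu_j-\gamma(x),\qquad g(x)=\prod_{k\ne j}g_k(x).
\]

To solve \eqref{eq:dunkl}, note that $Y+\eta_j=-\alpha_-\E$ and that the other factors $Y+\eta_k$ are invertible. We invert them and apply $\Sigma$. On a symmetric polynomial, $\Sigma\E$ is multiplication by the degree, so
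\begin{equation}\label{eq:rec}
\sum_\lambda|\lambda|\,\Psi_\lambda P_\lambda=-\alpha_+\Sigma\prod_{k\ne j}(Y+\mu_k)^{-1}\sum_{n\ge1}\sum_\nu U_{-n}(Y)\Psi_\nu\;z_1^nP_\nu .
\end{equation}
This determines $\Psi$ from its constant term, and the same is true of any symmetric solution of \eqref{eq:dunkl} in any module.

The right-hand side is evaluated by \eqref{eq:v}. The product $z_1^nP_\nu$ is a sum over the ways of adding $n$ boxes to $\nu$, one at a time. On the term whose last box is $x$, the operator $Y$ acts as $-\mu_j-\gamma(x)$, so $\prod_{k\ne j}(Y+\mu_k)$ acts as $g(x)$. Finally, $\Sigma$ supplies the last Pieri coefficient. Iterating \eqref{eq:rec} therefore gives, for $d=|\lambda|$,
\begin{equation}\label{eq:PsiXi}
\Psi_\lambda=\frac{(-\alpha_+)^d}{\prod_{x\in\lambda}g(x)}\,\Xi_\lambda,
\end{equation}
where
\begin{equation}\label{eq:Xi}
\boxed{\;\Xi_\lambda=\sum_T\sum_I\frac{\psi_T}{d_1\cdots d_l}\prod_{m\notin I}\frac{g(x_m)}{\gamma(x_{m+1})-\gamma(x_m)-\alpha_0}\;U_{-n_l}(\xi_{d_l})\cdots U_{-n_1}(\xi_{d_1})\ket\mu .\;}
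\end{equation}
Here, $T$ runs over the standard tableaux of shape $\lambda$, and $I=\{d_1<\dots<d_l=d\}$ runs over the subsets of $\{1,\dots,d\}$ that contain $d$. We have put $d_0=0$, $n_m=d_m-d_{m-1}$ and $\xi_m=-\mu_j-\gamma(x_m)$. The vector $\Xi_\lambda$ does not depend on $r$. It is polynomial in $\mu$ and, by Section~\ref{sec:sym}, each of its terms is regular for $t\notin\QQ_{\le0}$.

We now drop the assumption that $\alpha_+$ and $\mu$ are generic.

\begin{thm}\label{thm:main}
Let $\alpha_+\in\CC^\times$, $i\ne j$ and $r,s\ge1$, and suppose that
\begin{equation}\label{eq:kac}
\mu_i-\mu_j=r\alpha_++s\alpha_- .
\end{equation}
Let $[s^r]$ be the rectangle with $r$ rows and $s$ columns. Then,
\[
\chi=h_{[s^r]}\,\Xi_{[s^r]}
\]
is a singular vector of $\V_\mu$, of grade $rs$ and highest weight $\mu-r\alpha_+(\epsilon^i-\epsilon^j)$. Its symbol is $(U^N_{-1})^{rs}$, so it is never zero. When $t\in\QQ_{<0}$, the poles of the individual terms cancel on the hyperplane \eqref{eq:kac}, and $\chi$ is understood as a limit.
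\end{thm}

\begin{proof}
A term of \eqref{eq:Xi} with $l$ modes has filtration degree at most $Nl$. Only $I=\{1,\dots,d\}$ reaches degree $Nd$, and it contributes $(U^N_{-1})^d\sum_T\psi_T/d!=(U^N_{-1})^d/h_\lambda$. This gives the symbol.

Take $\beta\notin\QQ$ and let $\mu$ approach a generic point of the hyperplane. By \eqref{eq:PsiXi}, $\Psi_\lambda$ is regular there unless $\lambda$ contains the box $(r,s)$. So the part of $\Psi$ of degree less than $rs$ is regular, and the part of degree $rs$ has a simple pole whose residue is a non-zero multiple of $\chi\,(z_1\cdots z_r)^s$.

Substitute \eqref{eq:phi} into \eqref{eq:ward} and take the residue in degree $rs$. For $n>0$, the right-hand side only involves parts of $\Psi$ of lower degree, so $U^k_n\chi=0$. For $n=0$, the same reasoning removes the negative modes from \eqref{eq:phi}. On $(z_1\cdots z_r)^s$, we have $\Sigma=r$ and $\E=s$, whence $Y=-\mu_j-r\alpha_+-s\alpha_-=-\eta_i$. Thus, $\chi$ is an eigenvector of $U^k_0$ with eigenvalue
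\[
e_k(\eta)-r\alpha_+\sum_{l=0}^{k-1}(-\eta_i)^{k-1-l}e_l(\eta)=e_k(\eta)-r\alpha_+\frac{\partial e_k}{\partial\eta_i}(\eta)=e_k(\eta-r\alpha_+\epsilon^i).
\]
This is the stated weight. By continuity, these relations hold at every point of the hyperplane at which $\chi$ is regular, and in particular whenever $t\notin\QQ_{\le0}$. Regularity for $t\in\QQ_{<0}$ is proved in Section~\ref{sec:det}.
\end{proof}

On symbols, the homomorphism of Verma modules defined by $\chi$ is multiplication by $(U^N_{-1})^{rs}$, so it is injective. The formula may therefore be substituted into itself. This produces a non-zero singular vector for every chain of weights in which each step is of the type in Theorem~\ref{thm:main}.

\section{Explicit evaluation of singular vectors in Fock spaces}\label{sec:Fock}

We next compute $\pi_\mu(\Psi)$. For $j=1$, it is \eqref{eq:Psi}, and we reach the other values of $j$ with screening operators. As in \cite{RSW}, identify creation operators with symmetric functions in alphabets $y^0,\dots,y^{N-1}$:
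\[
\pp_n(y^0)=-J^1_{-n}/\alpha_+,\qquad \pp_n(y^k)=a^k_{-n}/\alpha_+\quad(1\le k<N).
\]
Let $E_k(w)$ denote the exponential in \eqref{eq:cauchy}, evaluated in the alphabets $y^k$ and $w$.

Suppose for the moment that $\beta$ is a positive integer and that $\sigma_k=\alpha_+(\eta_k-\eta_j)$ is a positive integer for each $k<j$. Put $\sigma_j=0$. We then have homomorphisms
\[
\mathcal S_k^r\colon\F_{\eta-r\alpha_+\epsilon^k}\longrightarrow\F_{\eta-r\alpha_+\epsilon^{k+1}},\qquad k<j.
\]
Apply $\mathcal S_{j-1}^r\cdots\mathcal S_1^r$ to the series $E_0(z)\ket{\eta-r\alpha_+\epsilon^1}$, which is \eqref{eq:Psi}. The result lies in $\F_\mu$, with $\mu$ as in \eqref{eq:Y}. By normal ordering, it is, up to sign, the constant term in $w^1,\dots,w^{j-1}$ of
\[
E_0(z)\prod_{k=1}^{j-1}\Bigl[G(w^k)\,(w^k_1\cdots w^k_r)^{\sigma_k-\sigma_{k+1}}E_k(w^k)\prod_{p,p'}\bigl(1-w^{k-1}_p/w^k_{p'}\bigr)^{-\beta}\Bigr]\ket\mu,
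\]
where $w^0=z$. We take the constant terms in the order $w^{j-1},\dots,w^1$, using \eqref{eq:cauchy} and \eqref{eq:CT} at each step. The exponent met at step $k$ is $\sigma_k=\alpha_+(\mu_k-\mu_j)-\beta r$, and
\[
\frac{b^{(r)}_{\nu+[\sigma_k^r]}}{b^{(r)}_{[\sigma_k^r]}}=\prod_{(p,q)\in\nu}\frac{\sigma_k+\beta(r-p+1)+q-1}{\sigma_k+\beta(r-p)+q}=\prod_{x\in\nu}\frac{g_k(x)+\alpha_0}{g_k(x)} .
\]
The outcome is therefore a non-zero constant times $(z_1\cdots z_r)^{\sigma_1}\Phi$, where $\Phi=\sum_\lambda\Phi_\lambda P_\lambda(z)$ and
\begin{equation}\label{eq:Phi}
\Phi_\lambda=\sum_{\lambda=\nu_0\supseteq\nu_1\supseteq\dots\supseteq\nu_j=\emptyset}\;\prod_{k=1}^{j-1}\prod_{x\in\nu_k}\frac{g_k(x)+\alpha_0}{g_k(x)}\cdot\prod_{k=0}^{j-1}Q_{\nu_k/\nu_{k+1}}(y^k)\ket\mu .
\end{equation}

The series that we started from satisfies \eqref{eq:dunkl} with $Y=-\eta_1-\alpha_-\E$; the derivation of this did not use genericity. Homomorphisms preserve the equation. Removing the factor $(z_1\cdots z_r)^{\sigma_1}$ replaces $\E$ by $\E+\sigma_1$, which turns $Y$ into $-\eta_j-\alpha_-\E$. So $\Phi$ satisfies \eqref{eq:dunkl} with $Y$ as in \eqref{eq:Y}. In each degree, this is an identity between rational functions of $(\alpha_+,\mu)$, and we have verified it on a Zariski dense set. It therefore holds generically. As $\Phi_\emptyset=\ket\mu$, the recursion \eqref{eq:rec} now shows that
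\begin{equation}\label{eq:piPsi}
\pi_\mu(\Psi_\lambda)=\Phi_\lambda\qquad\text{for all }\lambda .
\end{equation}

\begin{thm}\label{thm:Fock}
Assume \eqref{eq:kac} and let $t\notin\QQ_{\le0}$. If $i>j$, then $\pi_\mu(\chi)=0$. If $i<j$, then
\begin{equation}\label{eq:image}
\pi_\mu(\chi)=\alpha_-^{rs}\,h_{[s^r]}\prod_{x\in[s^r]}\Bigl[\prod_{k\le i}\bigl(g_k(x)+\alpha_0\bigr)\prod_{k>i,\,k\ne j}g_k(x)\Bigr]\cdot\mathcal K,
\end{equation}
where
\begin{equation}\label{eq:K}
\mathcal K=\sum_{[s^r]=\nu_i\supseteq\dots\supseteq\nu_j=\emptyset}\;\prod_{k=i+1}^{j-1}\prod_{x\in\nu_k}\frac{g_k(x)+\alpha_0}{g_k(x)}\cdot\prod_{k=i}^{j-1}Q_{\nu_k/\nu_{k+1}}(y^k)\ket\mu .
\end{equation}
Wherever its denominators are non-zero, $\mathcal K$ is a non-zero singular vector of $\F_\mu$.
\end{thm}

\begin{proof}
Multiply \eqref{eq:piPsi} by $\prod_{x\in\lambda}g(x)$ to get an identity that is polynomial in $\mu$. Set $\lambda=[s^r]$ and impose \eqref{eq:kac}, so that $g_i(x)$ vanishes at the corner $x=(r,s)$. For $i>j$, every term contains this factor. For $i<j$, it is only cancelled when $\nu_i$ contains the corner, which forces $\nu_0=\dots=\nu_i=[s^r]$. This proves \eqref{eq:image}. The prefactor there is generically non-zero, so $\mathcal K$ is singular by continuity. It is non-zero because the part of it that involves only $y^i$ is $Q_{[s^r]}(y^i)\ket\mu$.
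\end{proof}

For a simple root, $j=i+1$ and $\mathcal K$ is the rectangular Jack function of \cite{MY}. For the other roots, \eqref{eq:K} needs only the single condition \eqref{eq:kac}, and this is what brings the vacuum module within reach.

\begin{thm}\label{thm:vac}
Let $t=u/v$, where $u,v\ge N$ are coprime, and put $r=u-N+1$ and $s=v-N+1$. Then,
\begin{equation}\label{eq:vac}
\sum_{[s^r]=\nu_1\supseteq\dots\supseteq\nu_N=\emptyset}\;\prod_{k=1}^{N-1}\Bigl[\prod_{x\in\nu_k/\nu_{k+1}}\bigl(\gamma(x)+(N-1-k)\alpha_0\bigr)\Bigr]Q_{\nu_k/\nu_{k+1}}(y^k)\ket{\mathrm{vac}}
\end{equation}
is a non-zero singular vector of the universal vacuum module $\W_N$, of grade $(u-N+1)(v-N+1)$. It is a non-zero multiple of \eqref{eq:Xi} applied to the vacuum, with $j=N$ and $\lambda=[s^r]$.
\end{thm}

\begin{proof}
Take $\mu=-\alpha_0\varrho$, $i=1$ and $j=N$. Since $u\alpha_++v\alpha_-=0$, we have $\mu_1-\mu_N=-(N-1)\alpha_0=r\alpha_++s\alpha_-$. Moreover, $g_k(x)=-\gamma(x)-(N-k)\alpha_0$.

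Up to sign, each denominator in \eqref{eq:K} and each linear factor in \eqref{eq:image} is therefore of the form $(p+l)\alpha_++(q+l)\alpha_-$, with $(p,q)\in[s^r]$ and $0\le l\le N-2$. None of these vanishes, because $0<p+l<u$. So $\mathcal K$ is a non-zero multiple of $\pi_\mu(\chi)$ and hence lies in $\W$. As it involves only the $a^k$, it lies in $\W_N$.

For a box $x\in\nu_k/\nu_{k+1}$, the ratios in \eqref{eq:K} telescope to $\bigl(\gamma(x)+(N-1-k)\alpha_0\bigr)/\bigl(\gamma(x)+(N-2)\alpha_0\bigr)$. Clearing the common denominator gives \eqref{eq:vac}.
\end{proof}

The character formula for the minimal models \cite{FKW,Ar} shows that this vector spans the lowest grade of the maximal ideal of $\W_N$. Its image in Zhu's algebra can be read off as well. On a Fock highest-weight vector with $a^k_0$-eigenvalues $\zeta_k$, the eigenvalue of its zero mode is obtained by substituting $(-1)^{n-1}\zeta_k$ for $a^k_{-n}$ in \eqref{eq:vac}.

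\section{Determinants and norms}\label{sec:det}

Let $\beta\notin\QQ$, so that the hyperplanes \eqref{eq:kac} are distinct. On one with $i>j$, the kernel of $\pi_\mu$ contains the Verma module generated by $\chi$. The determinant of $\pi_\mu$ in grade $d$ thus vanishes there to order at least $P(d-rs)$. Comparing with \eqref{eq:lead}, we recover the known formula
\begin{equation}\label{eq:det}
\det\pi_\mu\big|_d=\pm\prod_{i>j}\;\prod_{r,s\ge1}\bigl(\mu_i-\mu_j-r\alpha_+-s\alpha_-\bigr)^{P(d-rs)} .
\end{equation}
By continuity, it holds for every $\alpha_+$.

We can now complete the proof of Theorem~\ref{thm:main}. Order the $\mu_k$ so that $(i,j)=(1,2)$. Then, $\mathcal K=Q_{[s^r]}(y^1)\ket\mu$, so \eqref{eq:image} is a Laurent polynomial in $\alpha_+$, by property (3) of Section~\ref{sec:sym}. The only factors of \eqref{eq:det} that are constant on the hyperplane \eqref{eq:kac} have the form $-(r+r')\alpha_+-(s+s')\alpha_-$ with $r',s'\ge1$, and these are non-zero when $t<0$. For $t\in\QQ_{<0}$, it follows that $\pi_\mu$ is invertible in grade $rs$ at a generic point of the hyperplane, and so $\chi$ is regular there. But $\chi$ is a polynomial in the $\mu_k$, $k\ne i$, whose coefficients are rational in $\alpha_+$. These coefficients therefore have no pole, as required.

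To discuss norms, let $\bar\mu$ be $\mu$ with its entries reversed. Pair $\F_\mu$ with $\F_{\bar\mu}$ so that the highest-weight vectors pair to $1$ and $\J^k(w)$ is adjoint to $\J^{N+1-k}(w^{-1})$. Take adjoints in \eqref{eq:miura} and then apply the anti-automorphism of differential operators that fixes $\vartheta$ and inverts $w$. This restores the original order of the factors. It shows that the $U^k_0$ are self-adjoint and that $U_{-n}(\xi)$ is adjoint to $U_n(\xi+n\alpha_0)$.

Consequently, pairing $\pi_\mu(v)$ with $\pi_{\bar\mu}(v')$ defines the normalised contravariant form $\langle v,v'\rangle$ on $\V_\mu=\V_{\bar\mu}$. This form is determined by contravariance, so it does not depend on the order of the $\mu_k$. Its determinant is a non-zero constant times $\det\pi_\mu\det\pi_{\bar\mu}$, whose factors are precisely the hyperplanes \eqref{eq:kac}, for all $i\ne j$. In particular, \emph{every reducible Verma module contains one of the singular vectors of Theorem~\ref{thm:main}}.

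Now order the $\mu_k$ so that the distinguished entry $\mu_j$ comes first in $\mu$, hence last in $\bar\mu$. Then, $\pi_\mu(\Psi_\lambda)=Q_\lambda(y^0)\ket\mu$ involves only $J^1$, so it pairs with the part of $\pi_{\bar\mu}(\Psi_\lambda)$ that involves only $J^N$. In \eqref{eq:Phi}, this part comes from $\nu_0=\dots=\nu_{N-1}=\lambda$. The pairing of the modes $-J^1_{-n}/\alpha_+$ and $-J^N_{-n}/\alpha_+$ is the Jack inner product. Using \eqref{eq:PsiXi}, we obtain
\begin{equation}\label{eq:norm}
\langle\Xi_\lambda,\Xi_\lambda\rangle=t^{|\lambda|}\,b_\lambda\prod_{k\ne j}\prod_{x\in\lambda}g_k(x)\bigl(g_k(x)+\alpha_0\bigr).
\end{equation}

\begin{thm}\label{thm:norm}
Extend $\chi$ off the hyperplane \eqref{eq:kac} in any regular way and put $\delta=\mu_i-\mu_j-r\alpha_+-s\alpha_-$. Then,
\[
\langle\chi,\chi\rangle=-\delta\prod_{\substack{-r<p\le r,\ -s<q\le s\\(p,q)\ne(0,0)}}(p\alpha_++q\alpha_-)\cdot\prod_{k\ne i,j}\prod_{x\in[s^r]}g_k(x)\bigl(g_k(x)+\alpha_0\bigr)+O(\delta^2).
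\]
\end{thm}

\begin{proof}
On the hyperplane, $\chi$ lies in the radical of the form, so the term of order $\delta$ does not depend on the extension. By continuity, we may assume that $t\notin\QQ_{\le0}$ and use the extension $h_\lambda\Xi_\lambda$, with $\lambda=[s^r]$. In \eqref{eq:norm}, we have
\[
t^{rs}b_\lambda h_\lambda^2=\prod_{x\in\lambda}\bigl((L(x)+1)\alpha_+-A(x)\alpha_-\bigr)\bigl(L(x)\alpha_+-(A(x)+1)\alpha_-\bigr).
\]
This is $(-1)^{rs}$ times the product of the $p\alpha_++q\alpha_-$ for which exactly one of $p$ and $q$ is positive. On the hyperplane, the $g_i(x)+\alpha_0$ supply the factors with $p,q>0$. The corner box has $g_i(x)=\delta$, and the remaining $g_i(x)$ supply the factors with $p,q\le0$, up to the sign $(-1)^{rs-1}$.
\end{proof}

For $N=2$, this is Zamolodchikov's formula \cite{Za}, which was proved by Yanagida \cite{Ya}.

\section{Examples}\label{sec:ex}

\subsection{Example 1}
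For $r=1$, there is a single tableau, with $\psi_T=1$ and $h_{[s]}=s!$. Theorem~\ref{thm:main} becomes
\[
\chi=\sum_I\prod_{m\notin I}\bigl(m\,\alpha_-\,g(x_m)\bigr)\;U_{-n_l}(\xi_{d_l})\cdots U_{-n_1}(\xi_{d_1})\ket\mu,\qquad x_m=(1,m).
\]
When $N=2$, the factor attached to $m$ is $t\,m(s-m)$. These are the coefficients of Benoit and Saint-Aubin, with $U_{-n}(\xi)$ playing the role of $-L_{-n}$.

The first shape with more than one tableau is $[2^2]$. Filling it by rows and by columns gives
\[
\psi_T=\frac{4(1+2\beta)}{(1+\beta)^2(2+\beta)}\qquad\text{and}\qquad\psi_T=\frac4{(1+\beta)^2},
\]
respectively. Each tableau contributes eight terms to \eqref{eq:Xi}, whatever the value of $N$.

\subsection{Example 2}
Let $N=3$ and $\mu=(-\alpha_0,0,\alpha_0)$, the weight of the vacuum. Then, \eqref{eq:kac} holds with $r=s=1$ for $(i,j)=(2,1)$ and for $(i,j)=(3,2)$. The corresponding singular vectors are
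\[
U_{-1}(0)\ket\mu\qquad\text{and}\qquad U_{-1}(-\alpha_0)\ket\mu .
\]
They are linearly independent unless $\alpha_0=0$, that is, unless the central charge is $2$. These are the two grade $1$ vectors that could not be constructed in \cite{RSW}. Since $i>j$, both have zero image in the vacuum Fock space.

\subsection{Example 3}
For the $\mathrm W_3$ minimal model with $t=u/v$, the vacuum singular vector is
\[
\mathcal K=\sum_{\nu\subseteq[(v-2)^{u-2}]}\;\prod_{(p,q)\in\nu}\frac{pv-qu}{(p+1)v-(q+1)u}\cdot Q_{[(v-2)^{u-2}]/\nu}(y^1)\,Q_\nu(y^2)\ket{\mathrm{vac}} .
\]
This is the vector of grade $(u-2)(v-2)$ asked for in \cite{RSW}. For $(u,v)=(3,4)$, the three coefficients are $1$, $\frac12$ and $1$, and
\[
\mathcal K=\frac23\Bigl(a^1_{-1}a^1_{-1}+a^1_{-1}a^2_{-1}+a^2_{-1}a^2_{-1}+3\alpha_0\bigl(a^1_{-2}+a^2_{-2}\bigr)\Bigr)\ket{\mathrm{vac}}=2L_{-2}\ket{\mathrm{vac}},
\]
as it must be at central charge $0$. For the three-state Potts model, $(u,v)=(4,5)$, there are ten terms. The boxes of the first row carry the factors $\frac12,\frac32,\frac76$ and those of the second row carry $\frac67,\frac23,2$.

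We close with two limitations. At a weight lying on several hyperplanes, we have not shown that the vectors obtained by iterating Theorem~\ref{thm:main} span all the singular vectors. Nor have we used \eqref{eq:vac} to rederive the classification of the simple modules of the minimal models, which would also require the zero modes of its descendants.

\begin{thebibliography}{99}
\bibitem{AFLT} V.~Alba, V.~Fateev, A.~Litvinov and G.~Tarnopolskiy, On combinatorial expansion of the conformal blocks arising from AGT conjecture, Lett. Math. Phys. 98 (2011).
\bibitem{Ar} T.~Arakawa, Representation theory of W-algebras, Invent. Math. 169 (2007).
\bibitem{AMOS} H.~Awata, Y.~Matsuo, S.~Odake and J.~Shiraishi, Excited states of Calogero--Sutherland model and singular vectors of the $W_N$ algebra, Nucl. Phys. B 449 (1995), hep-th/9503043.
\bibitem{Ba} Z.~Bajnok, Singular vectors of the $WA_2$ algebra, Phys. Lett. B 329 (1994).
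\bibitem{BDIZ} M.~Bauer, P.~Di~Francesco, C.~Itzykson and J.-B.~Zuber, Covariant differential equations and singular vectors in Virasoro representations, Nucl. Phys. B 362 (1991).
\bibitem{BSA} L.~Benoit and Y.~Saint-Aubin, Degenerate conformal field theories and explicit expressions for some null vectors, Phys. Lett. B 215 (1988).
\bibitem{BW} P.~Bowcock and G.~Watts, Null vectors of the $W_3$ algebra, Phys. Lett. B 297 (1992).
\bibitem{Ca} J.~Cardy, Calogero--Sutherland model and bulk-boundary correlations in conformal field theory, Phys. Lett. B 582 (2004).
\bibitem{CDO} N.~Chidambaram, M.~Do\l\k ega and K.~Osuga, $b$-Hurwitz numbers from Whittaker vectors for W-algebras, preprint (2024).
\bibitem{EPSS} B.~Estienne, V.~Pasquier, R.~Santachiara and D.~Serban, Conformal blocks in Virasoro and W theories: duality and the Calogero--Sutherland model, Nucl. Phys. B 860 (2012).
\bibitem{FLi} V.~Fateev and A.~Litvinov, Integrable structure, W-symmetry and AGT relation, JHEP 01 (2012) 051.
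\bibitem{FL} V.~Fateev and S.~Lukyanov, The models of two-dimensional conformal quantum field theory with $Z_n$ symmetry, Int. J. Mod. Phys. A 3 (1988).
\bibitem{FKW} E.~Frenkel, V.~Kac and M.~Wakimoto, Characters and fusion rules for W-algebras via quantized Drinfeld--Sokolov reduction, Comm. Math. Phys. 147 (1992).
\bibitem{Ke} A.~Kent, Singular vectors of the Virasoro algebra, Phys. Lett. B 273 (1991).
\bibitem{KS} F.~Knop and S.~Sahi, A recursion and a combinatorial formula for Jack polynomials, Invent. Math. 128 (1997).
\bibitem{Mac} I.~Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.
\bibitem{MM} R.~Mickler and A.~Moll, Spectral theory of the Nazarov--Sklyanin Lax operator, SIGMA 19 (2023).
\bibitem{MY} K.~Mimachi and Y.~Yamada, Singular vectors of the Virasoro algebra in terms of Jack symmetric polynomials, Comm. Math. Phys. 174 (1995).
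\bibitem{NS} M.~Nazarov and E.~Sklyanin, Integrable hierarchy of the quantum Benjamin--Ono equation, SIGMA 9 (2013).
\bibitem{Ne} A.~Negu\c t, Exts and the AGT relations, Lett. Math. Phys. 106 (2016).
\bibitem{Oh} Y.~Ohkubo, Kac determinant and singular vector of the level $N$ representation of Ding--Iohara--Miki algebra, Lett. Math. Phys. 109 (2019).
\bibitem{RSW} D.~Ridout, S.~Siu and S.~Wood, Singular vectors for the $W_N$ algebras, arXiv:1711.10804.
\bibitem{War} S.~O.~Warnaar, A Selberg integral for the Lie algebra $A_n$, Acta Math. 203 (2009).
\bibitem{Wa89} G.~Watts, Determinant formulae for extended algebras in two-dimensional conformal field theory, Nucl. Phys. B 326 (1989).
\bibitem{Wa24} G.~Watts, Explicit expressions for Virasoro singular vectors, preprint (2024).
\bibitem{Ya} S.~Yanagida, Norms of logarithmic primaries of Virasoro algebra, Lett. Math. Phys. 98 (2011).
\bibitem{Za} Al.~Zamolodchikov, Higher equations of motion in Liouville field theory, Int. J. Mod. Phys. A 19S2 (2004).
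\end{thebibliography}

\end{document}
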